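\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\title{The mixing time of a vertex-transitive graph of bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a vertex-transitive graph on $n$ vertices, with degree $\Delta$ and diameter $D$. The lazy random walk on $G$ mixes in time $O(\Delta D^2\log n)$, and Peres asked whether the factor $\log n$ can be removed. We find the correct factor when the diameter is bounded. We prove that for every fixed $D$ the mixing time is $O(\Delta\log\log n)$, and that it is $O(\log\log n)$ if $G$ is also edge-transitive. Moreover, if $D\leq 3$, then the mixing time is $O(\Delta)$. Finally, we give a family of graphs of diameter at most $5$ whose mixing time is $\Omega(\Delta\log\log n)$, so that the first bound is sharp.
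\end{abstract}

\section{Introduction}

A basic problem about random walks on graphs is to estimate the time needed to reach equilibrium from simple geometric data. For a connected vertex-transitive graph $G$ of degree $\Delta$, the diameter controls the spectral gap:
\begin{equation}\label{eq.gap}
\Gap(G)\;\geq\;\frac{1}{2\Delta\,\diam(G)^2}.
\end{equation}
This inequality goes back to \cite{Aldous,Babai,DSC93}; see \cite[Chapter~13]{LP} for a proof. If $G$ has $n$ vertices, it implies that the total variation mixing time of the lazy random walk satisfies
\begin{equation}\label{eq.classical}
\tmix(G)\;=\;O\!\left(\Delta\,\diam(G)^2\log n\right).
\end{equation}
(Definitions are in Sections \ref{sec:notation}--\ref{sec:tools}.) Peres asked whether the last factor is needed.

\begin{question}\label{q.peres}\cite[Open Question~1.2]{Peres}
Is there an absolute constant $c$ such that every connected vertex-transitive graph $G$ of degree $\Delta$ satisfies $\tmix(G)\leq c\,\Delta\,\diam(G)^2$?
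\end{question}

Earlier work deals mostly with graphs of large diameter. The mixing time is quadratic in the diameter for bounded-degree Cayley graphs of moderate growth \cite{DSC94}. These include the ones whose diameter is at least a fixed power of $n$ \cite{BT}, and the result extends to vertex-transitive graphs \cite{Guo}.

In this paper we study the opposite extreme, in which the diameter is bounded. Our starting point is the coupling that Kim and Madras \cite{KM} used for a Nordhaus--Gaddum problem. Two walks at vertices with a common neighbour can be made to meet at that neighbour, and two walks that are farther apart are first brought to such a pair. In a $\Delta$-regular graph of diameter $2$, this coupling succeeds at each step with probability at least $1/(2\Delta)$. Hence $\tmix(G)=O(\Delta)$, with no logarithm. For larger fixed diameter, even diameter $3$, we know of no general bound better than the $O(\Delta\log n)$ given by \eqref{eq.classical}.

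Our main result reduces the extra factor exponentially. Each orbit of the automorphism group on the edges of $G$ is a regular spanning subgraph, and we let $\Delta_*\geq 1$ be the smallest degree of such a subgraph.

\begin{theorem}\label{thm.main}
For every positive integer $D$ there is a constant $c_D$ such that every vertex-transitive graph $G$ with $n\geq 3$ vertices, degree $\Delta$ and diameter at most $D$ satisfies
\[
\tmix(G)\;\leq\; c_D\,\frac{\Delta}{\Delta_*}\,\log\log n\;\leq\;c_D\,\Delta\log\log n .
\]
\end{theorem}

For very small diameter we can remove the extra factor altogether. Define the \textit{median distance} $\med(G)$ to be the least $r$ such that a ball of radius $r$ contains more than $n/2$ vertices. Any two such balls meet, so $\med(G)\leq\diam(G)\leq 2\,\med(G)$. Thus Question \ref{q.peres} is unchanged if $\diam(G)$ is replaced by $\med(G)$.

\begin{theorem}\label{thm.three}
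There is an absolute constant $c$ such that $\tmix(G)\leq c\,\Delta$ for every vertex-transitive graph $G$ of degree $\Delta$ with $\med(G)\leq 3$. In particular, this holds when $\diam(G)\leq 3$.
\end{theorem}

The order $\Delta$ is attained by two cliques joined by a perfect matching. An elementary example shows that Theorem \ref{thm.main} is also sharp, and that the condition $\med(G)\leq 3$ cannot be relaxed.

\begin{theorem}\label{thm.example}
There are vertex-transitive graphs $G$ with arbitrarily many vertices such that $\med(G)\leq 4$, $\diam(G)\leq 5$ and
\[
\tmix(G)\;\geq\;\frac{1}{30}\,\Delta\log\log n .
\]
\end{theorem}

Together, these theorems give the correct form of the inequality in Question \ref{q.peres} for every fixed bound $r$ on the median distance. The factor $\log n$ in \eqref{eq.classical} should be replaced by $1$ if $r\leq 3$, and by $\log\log n$ if $r\geq 4$. In terms of the diameter, the factor is $1$ for $D\leq 3$ and $\log\log n$ for each $D\geq 5$. We do not know whether an unbounded factor is needed for $D=4$. Also, our constant $c_D$ is doubly exponential in $D$, so Theorem \ref{thm.main} says nothing new about graphs of bounded degree. We leave open whether one can take $c_D=O(D^2)$.

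The proof of Theorem \ref{thm.three} is a coupling argument. It shortens a typical path of length $3$ to a single edge, which the walk crosses at a constant rate in a suitable time scale. Theorem \ref{thm.example} shows that no coupling can succeed this quickly in general. For Theorem \ref{thm.main} we still ask what two walks from nearby vertices have in common, but we measure it by \textit{mutual information} instead of by counting common neighbours. We show that information shared by independent walks from one vertex can be handed from each vertex of a short path to the next. The two ends of a random path are independent, so there can be little information of this kind. A recursion on the number of walks then shows that the walk forgets its starting point exponentially fast (Theorem \ref{thm.decay}). The starting point carries $\log n$ units of information, and this is the source of the $\log\log n$.

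Several ingredients are borrowed. Averaging paths over the automorphism group is how \eqref{eq.gap} is proved. Lemma \ref{lem.sibling} is a form of the pinning argument of \cite{Montanari,RT}, and the use of conditionally independent copies to derive information inequalities goes back to \cite{ZY}. Section \ref{sec:three} uses entropy increments to compare walks from adjacent vertices, as in \cite{BDKY}.

Theorem \ref{thm.main} has a consequence for finite groups. The Cayley graph of a group $\Gamma$ generated by a conjugacy class and its inverse is edge-transitive, so $\Delta_*=\Delta$. If its diameter is at most $D$, then the lazy walk mixes in $c_D\log\log|\Gamma|$ steps. For simple groups of Lie type, Larsen and Tiep \cite{LT} use character bounds to prove the stronger bound $O(D)$. Our bound holds for all finite groups.

Sections \ref{sec:notation} and \ref{sec:tools} collect notation and known facts. Section \ref{sec:probes} defines the overlap of a family of walks and shows how to carry it along a path. Section \ref{sec:decay} deduces the exponential decay of mutual information. Sections \ref{sec:main} and \ref{sec:three} prove Theorems \ref{thm.main} and \ref{thm.three}, and Section \ref{sec:example} constructs the graphs of Theorem \ref{thm.example}.

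\subsection{Notation and preliminaries}\label{sec:notation}

Graphs are finite and simple, and logarithms are natural unless a base is shown. Let $G$ be a connected $\Delta$-regular graph with vertex set $V$ and $n=|V|$. We write $N(x)$ for the neighbourhood of $x$, and $\pi$ for the uniform distribution on $V$. A matrix indexed by $V$, or a distribution on tuples of vertices, is \textit{invariant} if every automorphism of $G$ preserves it.

Let $P$ be the transition matrix of the random walk on $G$, and let $\Gap(G)$ be $1$ minus its second largest eigenvalue. The lazy walk has transition matrix $\mathfrak{P}=\frac12(\Id+P)$. With $\|\mu-\nu\|_{\TV}=\frac12\sum_x|\mu(x)-\nu(x)|$, the mixing time is
\[
\tmix(G)\;=\;\min\left\{t\geq 0\,:\,\max_{x\in V}\|\mathfrak{P}^t(x,\cdot)-\pi\|_{\TV}\leq \tfrac14\right\}.
\]
Recall that $\mu$ and $\nu$ can be coupled so that the two samples differ with probability exactly $\|\mu-\nu\|_{\TV}$.

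We write $\Ent(\mu)$ for Shannon entropy and $\KL(\mu\,\|\,\nu)$ for relative entropy. Mutual information is $I(A;B)$, and its conditional version is $I(A;B\,|\,E)$. We use the following standard facts \cite{CT}: these quantities are nonnegative; the data processing inequality; the chain rule
\[
I(A;B,B'\,|\,E)\;=\;I(A;B\,|\,E)+I(A;B'\,|\,B,E);
\]
and Pinsker's inequality $2\|\mu-\nu\|_{\TV}^2\leq\KL(\mu\,\|\,\nu)$.

\subsection{Continuous time, marked steps, and hitting times}\label{sec:tools}

Let $(\xi_t)_{t\geq0}$ be the continuous-time walk on $G$ that crosses each edge at rate $1$. Its generator is $\mathcal{L}=\Delta(P-\Id)$, and its transition matrices are $H_t=e^{t\mathcal{L}}$.

Suppose that $\rho>0$, and that $p$ is a stochastic matrix such that
\begin{equation}\label{eq.marked}
\rho\,p(x,y)\leq 1\ \text{ if } y\in N(x),\qquad p(x,y)=0\ \text{ if } y\notin N(x)\cup\{x\}.
\end{equation}
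Then $\mathcal{L}_0=\mathcal{L}-\rho(p-\Id)$ is also a generator. We can therefore construct $(\xi_t)$ by running the chain with generator $\mathcal{L}_0$, and inserting a step with matrix $p$ at each point of an independent Poisson process of rate $\rho$. We call the inserted steps \textit{marked}.

Peres and Sousi \cite{PS} and Oliveira \cite{Oliveira} proved that mixing times of lazy reversible chains are comparable to hitting times of large sets. In our setting, there is an absolute constant $c_0$ such that
\begin{equation}\label{eq.hit}
\tmix(G)\;\leq\;c_0\max\left\{\E_x(T_S)\,:\,x\in V,\ S\subseteq V,\ |S|\geq n/4\right\},
\end{equation}
where $T_S$ is the number of steps that the walk $P$ takes to reach $S$. We shall use this in the following form.

\begin{lemma}\label{lem.stop}
Let $\tau$ be a (possibly randomized) stopping time for $(\xi_t)$. Suppose that $\E_x(\tau)\leq T$ and $\Pr_x(\xi_\tau\in S)\geq\alpha>0$ for all $x\in V$ and all $S$ with $|S|\geq n/4$. Then $\tmix(G)\leq c_0\Delta T/\alpha$.
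\end{lemma}

\begin{proof}
Fix $S$, and let $h$ be the largest expected time for $(\xi_t)$ to reach $S$ from any vertex. Restarting at time $\tau$ gives $h\leq T+(1-\alpha)h$, so $h\leq T/\alpha$. Since $(\xi_t)$ jumps at rate $\Delta$, we have $\max_x\E_x(T_S)=\Delta h$. Now apply \eqref{eq.hit}.
\end{proof}

\section{Overlaps and probes}\label{sec:probes}

In this section and the next, $K$ is any transition matrix on a finite set $V$ that is reversible with respect to a positive probability distribution $\pi$. No symmetry is assumed. A \textit{route of length $d$} for $K$ is a sequence of random variables $Y_0,\dots,Y_d$ such that
\begin{itemize}
\item $\Pr(Y_i=x,\,Y_{i+1}=y)=\pi(x)K(x,y)$ for all $x,y\in V$ and $0\leq i<d$, and
\item $Y_0$ and $Y_d$ are independent.
\end{itemize}
A route need not be a Markov chain. For instance, a route of length $2$ chooses a common neighbour $Y_1$ for two independent vertices, in such a way that each of the two edges is a typical step of $K$.

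Let $a\geq0$ be an integer. Let $Z_1,\dots,Z_m$ be random vertices, each with distribution $\pi$ and with an arbitrary joint distribution. From these vertices run conditionally independent walks of $a$ steps with matrix $K$, and let $L_1,\dots,L_m$ be their endpoints. We call $(L_1,\dots,L_m)$ a \textit{family of $a$-leaves}. Every subfamily is again such a family. For $b\geq a$, a family of $b$-leaves is also a family of $a$-leaves.

Define the \textit{overlap} $C(a,m)$ to be the supremum, over all families of at most $m$ $a$-leaves, of the mutual information between one leaf and all the others. It takes the place of the number of common neighbours in \cite{KM}. The overlap is nondecreasing in $m$, and
\begin{equation}\label{eq.trivial}
C(a,0)\,=\,C(a,1)\,=\,0,\qquad C(a,m)\,\leq\,\Ent(\pi).
\end{equation}

\begin{lemma}\label{lem.block}
Let $A$, $B$ and $E$ be disjoint subfamilies of a family of at most $m$ $a$-leaves, and let $|A|$ be the number of leaves in $A$. Then $I(A;B\,|\,E)\leq|A|\,C(a,m)$.
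\end{lemma}

\begin{proof}
Write $A=(L_1,\dots,L_w)$. By the chain rule,
\[
I(A;B\,|\,E)=\sum_{j=1}^w I(L_j;B\,|\,E,L_1,\dots,L_{j-1})\leq\sum_{j=1}^w I(L_j;B,E,L_1,\dots,L_{j-1}).
\]
Each term of the last sum is at most $C(a,m)$.
\end{proof}

\begin{lemma}\label{lem.sibling}
Suppose that the joint distribution of $(A,E,B_1,\dots,B_k)$ does not change when $B_1,\dots,B_k$ are permuted. Then
\[
I(A;B_1\,|\,E)\;\leq\;I(B_1;B_2,\dots,B_k\,|\,E)+\frac1k\,I(A;B_1,\dots,B_k\,|\,E).
\]
\end{lemma}

\begin{proof}
For each $j$ we have
\begin{align*}
I(A;B_1\,|\,E)\;&=\;I(A;B_j\,|\,E)\;\leq\;I(B_j;A,B_1,\dots,B_{j-1}\,|\,E)\\
&=\;I(B_j;B_1,\dots,B_{j-1}\,|\,E)+I(A;B_j\,|\,E,B_1,\dots,B_{j-1}).
\end{align*}
By symmetry, the first term on the last line is at most $I(B_1;B_2,\dots,B_k\,|\,E)$. Average over $j$, and apply the chain rule to the second term.
\end{proof}

We next need a way to attach a group of leaves to a vertex. An \textit{$a$-probe} $U$ of \textit{size} $|U|=w$ is a random procedure of the following kind. When called at a vertex $x$, it draws $(Z_1,\dots,Z_w)$ from some distribution that depends on $x$. It then returns the list $U(x)$ of endpoints of independent $a$-step walks from $Z_1,\dots,Z_w$. We require that each $Z_j$ have distribution $\pi$ when $x$ does. The empty probe has size $0$.

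Every call of a probe uses fresh randomness. Consequently, if several $a$-probes are called at random vertices that each have distribution $\pi$, then their outputs together form a family of $a$-leaves.

There are two ways to make new $a$-probes. The probe $K^sU$ takes $s$ steps with matrix $K$ and then calls $U$; it has size $|U|$. We may also call several probes at the same vertex and return all of their outputs; in this case the sizes add.

The next proposition is the heart of the argument. It says that after a suitable delay, a probe shares with any other probe only a small fraction of what Lemma \ref{lem.block} would allow.

\begin{proposition}\label{prop.transfer}
Let $Y_0,\dots,Y_d$ be a route for $K$. Let $a\geq0$, $N\geq k\geq4$ and $0\leq i\leq d$ be integers, and put $M_i(N)=N^{4^{d-i}-1}$. For every $a$-probe $U$ there is an integer $s$ with $0\leq s<M_i(N)$ such that every $a$-probe $A$ satisfies
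\[
I\big(A(Y_0);\,K^sU(Y_i)\big)\;\leq\;\left(\frac{(d-i)\,|A|}{k}+\frac{|U|}{N}\right)C\big(a,\,|A|+M_i(N)\,|U|\big).
\]
\end{proposition}

\begin{proof}
Fix $a$ and $k$. We use downward induction on $i$, for all $N\geq k$ at once. If $i=d$, take $s=0$. The left side is then $0$, because $Y_0$ and $Y_d$ are independent.

Let $i<d$. We shall use the statement for $i+1$ with $N^4$ in place of $N$. Put $M'=M_{i+1}(N^4)$. Since $N\geq k\geq4$, we have
\begin{equation}\label{eq.params}
2Nk\,M'\;\leq\;N^3M'\;=\;M_i(N)\qquad\text{and}\qquad\frac{2Nk}{N^4}\;\leq\;\frac1{2N}.
\end{equation}

\textit{\underline{Step 1}: Candidates for the delay.}
We define integers $s_l$ and probes $F_l$ for $l=2N+1,2N,\dots,1$, in that order. Let $s_{2N+1}=2NM'$, and let $F_{2N+1}$ be the empty probe. Given $s_{l+1}$ and $F_{l+1}$, let $\sigma_l<M'$ be the delay that the induction hypothesis provides for the probe $F_{l+1}$. Set
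\[
E_l\;=\;K^{\sigma_l}F_{l+1}\qquad\text{and}\qquad s_l\;=\;s_{l+1}-\sigma_l-1 .
\]
Let $F_l$ be the probe that makes $k-1$ calls of $K^{s_l}U$ and one call of $KE_l$. Each of the $2N$ decrements is at most $M'$, so $0\leq s_1<\dots<s_{2N}<M_i(N)$. Also,
\begin{equation}\label{eq.size}
|E_l|\;=\;|F_{l+1}|\;=\;(2N-l)(k-1)|U|\;\leq\;(2N-1)k\,|U|\qquad(1\leq l\leq 2N).
\end{equation}

\textit{\underline{Step 2}: Choice of the delay.}
Let $X_0,X_1,\dots$ be the stationary chain with matrix $K$, and let $O=U(X_0)$. For $1\leq l\leq 2N$, let $W_l$ be the combined output of $k-1$ calls of $K^{s_l}U$ at $X_{s_l}$. There are at most $2Nk|U|$ leaves in all. By the chain rule and Lemma \ref{lem.block},
\[
\sum_{l=1}^{2N}I(O;W_l\,|\,W_{l+1},\dots,W_{2N})\;=\;I(O;W_1,\dots,W_{2N})\;\leq\;|U|\,C(a,2Nk|U|).
\]
Fix an $l$ that minimizes the summand, and let $s=s_l$. This choice does not involve $A$.

Condition on $(X_s,X_{s+1})$. By the Markov property, $O$, $W_l$ and $(W_{l+1},\dots,W_{2N})$ are then independent. By reversibility, $O$ is distributed as the output of $K^sU$ at $X_s$. By the construction in Step 1, $(W_{l+1},\dots,W_{2N})$ is distributed as the output of $E_l$ at $X_{s+1}$.

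Now let $B_1,\dots,B_k$ be the outputs of $k$ calls of $K^sU$ at $Y_i$, and let $E=E_l(Y_{i+1})$. The pairs $(Y_i,Y_{i+1})$ and $(X_s,X_{s+1})$ have the same distribution. Hence the triples
\[
\big(B_1,\,(B_2,\dots,B_k),\,E\big)\qquad\text{and}\qquad\big(O,\,W_l,\,(W_{l+1},\dots,W_{2N})\big)
\]
also have the same distribution, and so
\begin{equation}\label{eq.screen}
I(B_1;B_2,\dots,B_k\,|\,E)\;\leq\;\frac{|U|}{2N}\,C(a,2Nk|U|).
\end{equation}

\textit{\underline{Step 3}: Passing to the next vertex of the route.}
Let $A$ be any $a$-probe. Write $A_0=A(Y_0)$ and $C^*=C(a,|A|+M_i(N)|U|)$. By \eqref{eq.size}, the family $(A_0,B_1,\dots,B_k,E)$ has at most $|A|+2Nk|U|$ leaves. Lemma \ref{lem.sibling}, Equation \eqref{eq.screen} and Lemma \ref{lem.block} therefore give
\[
I(A_0;B_1\,|\,E)\;\leq\;\left(\frac{|U|}{2N}+\frac{|A|}{k}\right)C^*.
\]
By the choice of $\sigma_l$, together with \eqref{eq.params} and \eqref{eq.size},
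\[
I(A_0;E)\;\leq\;\left(\frac{(d-i-1)|A|}{k}+\frac{|F_{l+1}|}{N^4}\right)C\big(a,|A|+M'|F_{l+1}|\big)
\;\leq\;\left(\frac{(d-i-1)|A|}{k}+\frac{|U|}{2N}\right)C^*.
\]
Finally, $I(A_0;B_1)\leq I(A_0;E)+I(A_0;B_1\,|\,E)$. Adding the two bounds completes the induction.
\end{proof}

\section{Exponential decay of mutual information}\label{sec:decay}

Suppose that $K$ has a route of length $d\geq1$. We fix the parameters
\begin{equation}\label{eq.constants}
k=2^{10d},\qquad r=10d\cdot4^d,\qquad M=k^{4^d}=2^r,\qquad\delta=\frac{2d+1}{k}.
\end{equation}

\begin{theorem}\label{thm.decay}
Let $X_0,X_1,\dots$ be a stationary reversible chain whose transition matrix $K$ has a route of length $d$. Then
\[
I(X_0;X_t)\;\leq\;2\cdot2^{-t/(4rM)}\,\Ent(\pi)\qquad\text{for every integer }t\geq0 .
\]
\end{theorem}

We first show that, up to a small error, lengthening the walks by $M$ steps compensates for doubling their number.

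\begin{lemma}\label{lem.dilute}
For all integers $a\geq0$ and $m\geq1$,
\[
C(a+M,\,2m)\;\leq\;C(a,m)+\delta\,C(a,Mm).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.dilute}]
Let $U$ be the $a$-probe that runs $m$ independent $a$-step walks from the vertex at which it is called. Let $s<M$ be the delay given for $U$ by Proposition \ref{prop.transfer} with $i=0$ and $N=k$.

Consider a family of at most $2m$ $(a+M)$-leaves. Let $B_1$ be one leaf, and let $A_0$ be the list of the others. On the walk that ends at $B_1$, let $X$ be the position after $M-s$ steps, and let $Z$ be the position after $M$ steps. From $Z$, run $m-1$ further independent walks of $a$ steps, ending at $B_2,\dots,B_m$. Lemma \ref{lem.sibling}, with $E$ constant, gives
\begin{equation}\label{eq.split}
I(A_0;B_1)\;\leq\;C(a,m)+\frac1m\,I(A_0;B_1,\dots,B_m).
\end{equation}

The vertex $X$ has distribution $\pi$. Given $X$, the list $(B_1,\dots,B_m)$ is independent of $A_0$ and is distributed as $K^sU(X)$. Moreover, $A_0$ is the output at $X$ of an $a$-probe $A$ with $|A|\leq 2m$. Indeed, let $A$ draw the positions of the other walks after $M$ steps from their conditional distribution given $X$. Since $2m+k^{4^d-1}m\leq Mm$, Proposition \ref{prop.transfer} yields
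\[
I(A_0;B_1,\dots,B_m)\;\leq\;\frac{2md+m}{k}\,C(a,Mm)\;=\;m\,\delta\,C(a,Mm).
\]
Substitute this in \eqref{eq.split} and take the supremum over families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decay}]
Define
\[
u(a)\;=\;\sup_{j\geq0}\;2^{-j/r}\,C(a,2^j),
\]
where $j$ ranges over integers. By \eqref{eq.trivial}, we have $u(a)\leq\Ent(\pi)$, and the term with $j=0$ vanishes. Since $M=2^r$, Lemma \ref{lem.dilute} shows that for every $j\geq0$,
\[
C(a+M,2^{j+1})\;\leq\;\left(2^{j/r}+\delta\,2^{(j+r)/r}\right)u(a)\;=\;2^{j/r}(1+2\delta)\,u(a).
\]
Hence $u(a+M)\leq2^{-1/r}(1+2\delta)\,u(a)$. By \eqref{eq.constants},
\[
4r\delta\;=\;\frac{40d(2d+1)}{256^d}\;\leq\;\frac{120}{256}\;<\;\log2,
\]
so $1+2\delta\leq e^{2\delta}\leq2^{1/(2r)}$. It follows that $u(qM)\leq2^{-q/(2r)}\Ent(\pi)$ for every integer $q\geq0$.

By reversibility, $(X_0,X_{2a})$ is a family of two $a$-leaves, with both walks starting from $X_a$. Let $q=\lfloor t/(2M)\rfloor$. The data processing inequality gives
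\[
I(X_0;X_t)\;\leq\;I(X_0;X_{2qM})\;\leq\;C(qM,2)\;\leq\;2^{1/r}\,2^{-q/(2r)}\,\Ent(\pi).
\]
The theorem follows because $q\geq t/(2M)-1$ and $r\geq 2$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec:main}

The random walk on $G$ need not have a short route, because short paths may rely on edges that the walk seldom uses. We shall find a route for the walk observed at marked steps. From now on, $\pi$ is again the uniform distribution.

\begin{lemma}\label{lem.route}
Let $G$ be vertex-transitive with $\diam(G)\leq D$. There is an invariant symmetric stochastic matrix $p$ that satisfies \eqref{eq.marked} with $\rho=\Delta_*$ and has a route of length $2D$.
\end{lemma}

\begin{proof}
Call a sequence of $D+1$ vertices a \textit{segment} if consecutive terms are equal or adjacent. Let $Z_0,Z_D,Z_{2D},Z_{3D}$ be independent uniform vertices. Join each of them to the next by a segment, chosen uniformly and independently, to obtain $Z_0,Z_1,\dots,Z_{3D}$. The distribution of this sequence is invariant, so every $Z_j$ is uniform. Let $\phi$ be independent of the sequence and uniform on $\{0,\dots,D-1\}$, and put $Y'_i=Z_{\phi+i}$ for $0\leq i\leq2D$.

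The three segments have the same distribution, and $\phi+i$ is uniform modulo $D$. Thus $\Pr(Y'_i=x,\,Y'_{i+1}=y)$ does not depend on $i$, and we write it as $p(x,y)/n$. The matrix $p$ is stochastic and invariant. It is symmetric because reversing a random segment preserves its distribution. Hence $p$ is constant on each orbit of edges. Its rows sum to $1$, so $p(x,y)\leq1/\Delta_*$ on every edge, and \eqref{eq.marked} holds.

Given $\phi$, the vertices $Y'_0$ and $Y'_{2D}$ are uniform. They lie on the first and third segments, which are independent. Therefore $(Y'_0,Y'_{2D})$ is uniform on $V\times V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take $p$ and its route $Y'_0,\dots,Y'_{2D}$ from Lemma \ref{lem.route}. Construct $(\xi_t)$ with marked steps at rate $\Delta_*$, as in Section \ref{sec:tools}. The generator $\mathcal{L}_0$ is symmetric and invariant. Let $\theta$ have the Gamma distribution with shape $\frac12$ and rate $\Delta_*$, and define
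\[
Q\;=\;\E\big(e^{\theta\mathcal{L}_0}\big)\qquad\text{and}\qquad K\;=\;Q\,p\,Q .
\]
Both matrices are symmetric, stochastic and invariant. The sum of two independent copies of $\theta$ is exponential with rate $\Delta_*$. Thus $Q^2$ describes the motion of $(\xi_t)$ between consecutive marked steps. If $\tau$ is the time of the $(j+1)$st marked step, then $\E(\tau)=(j+1)/\Delta_*$, and the transition matrix from $\xi_0$ to $\xi_\tau$ is
\begin{equation}\label{eq.skeleton}
(Q^2p)^{j+1}\;=\;Q\,K^j\,Q\,p .
\end{equation}

Given $Y'_0,\dots,Y'_{2D}$, choose vertices $Y_i$ independently from the distributions $Q(Y'_i,\cdot)$. Then $\Pr(Y_i=x,\,Y_{i+1}=y)=K(x,y)/n$, and $Y_0$ and $Y_{2D}$ are independent. So $K$ has a route of length $2D$.

Since $K$ is invariant, $\KL(K^j(x,\cdot)\,\|\,\pi)$ does not depend on $x$. It therefore equals its average over $x$, which is $I(X_0;X_j)$ for the stationary chain with matrix $K$. Define $r$ and $M$ by \eqref{eq.constants} with $d=2D$, and let
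\[
j\;=\;\left\lceil4rM\log_2(64\log n)\right\rceil .
\]
Theorem \ref{thm.decay} gives $\KL(K^j(x,\cdot)\,\|\,\pi)\leq1/32$. By Pinsker's inequality, every row of $K^j$ is within total variation distance $1/8$ of $\pi$. The same is true of the matrix \eqref{eq.skeleton}, because $Q$ and $p$ are doubly stochastic. Lemma \ref{lem.stop} now applies with $\alpha=1/8$, and
\[
\tmix(G)\;\leq\;8c_0\,\frac{\Delta}{\Delta_*}\,(j+1).
\]
For $n\geq3$ we have $j+1=O(rM\log\log n)$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm.three}}\label{sec:three}

Let $G$ be vertex-transitive with $\med(G)\leq3$. In this section we use the symmetric invariant stochastic matrices
\[
Q\;=\;\int_1^2H_t\,dt\qquad\text{and}\qquad R\;=\;\frac12\int_2^4H_t\,dt .
\]
The main task is to prove the following statement, in which $c_1$ is an absolute constant:
\begin{equation}\label{eq.goal}
\begin{gathered}
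\text{for each $x\in V$ there is a probability distribution $\nu_x$ such that}\\
\nu_x(y)\leq \frac{c_1}{n}\quad\text{and}\quad R(x,y)\geq\frac{\nu_x(y)}{320}\qquad\text{for all }y\in V.
\end{gathered}
\end{equation}
The proof has four steps. Step 1 shows that walks from the two ends of an edge can be coupled, apart from a few exceptional edges at each vertex. Step 2 uses these couplings to replace a random path by one of its edges. Step 3 shows that the walk crosses this edge often enough to give \eqref{eq.goal}. Step 4 finishes the proof with the spectral gap.

\medskip
\textit{\underline{Step 1}.}
By conditioning on the position before the last jump, we see that
\begin{equation}\label{eq.sup}
H_t(x,y)\;\leq\;e^{-\Delta}+\frac1\Delta\;\leq\;\frac2\Delta\qquad\text{for all }t\geq1 .
\end{equation}
The function $f(t)=\Ent(H_t(x,\cdot))$ does not depend on $x$. We have $f(1)\geq\log(\Delta/2)$ by \eqref{eq.sup}, and $f(2)\leq\log n$. Differentiating gives
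\begin{align*}
f'(t)\;&=\;-\sum_{y\in N(x)}\sum_{z\in V}\big(H_t(y,z)-H_t(x,z)\big)\log H_t(x,z)\\
&=\;\sum_{y\in N(x)}\KL\big(H_t(y,\cdot)\,\|\,H_t(x,\cdot)\big),
\end{align*}
where the second equality holds because all rows of $H_t$ have the same entropy. Integrate over $[1,2]$, and apply the inequalities of Pinsker and Jensen, to obtain
\[
\sum_{y\in N(x)}\|Q(x,\cdot)-Q(y,\cdot)\|_{\TV}^2\;\leq\;\frac12\log\frac{2n}{\Delta}.
\]
Call an edge $\{x,y\}$ \textit{slow} if $\|Q(x,\cdot)-Q(y,\cdot)\|_{\TV}>1/8$. Every vertex meets the same number $\ell$ of slow edges, and $\ell\leq32\log(2n/\Delta)$.

Call a path \textit{good} if it has length at most $3$ and contains at most one slow edge. From a given vertex there are at most $\ell^2+3\ell^2\Delta\leq4\ell^2\Delta$ paths of length at most $3$ that are not good.

Suppose first that $4\ell^2\Delta>n/4$. Then $n/\Delta<2^{14}\log^2(2n/\Delta)$, so $n/\Delta$ is bounded by an absolute constant. By \eqref{eq.sup}, statement \eqref{eq.goal} holds with $\nu_x=R(x,\cdot)$. In Steps 2 and 3 we may therefore assume that $4\ell^2\Delta\leq n/4$. Since $\med(G)\leq3$, each vertex is then joined by good paths to more than $n/4$ vertices.

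\medskip
\textit{\underline{Step 2}.}
Choose $(X,Y)$ uniformly among the ordered pairs that are joined by a good path, and then choose a good path from $X$ to $Y$ uniformly. Let $(Z,W)$ be the slow edge of this path, oriented from $X$ towards $Y$. If the path has no slow edge, use its first edge; if it has length $0$, put $Z=W=X$. The distribution of $(Z,W)$ is invariant. It therefore has the form $p(z,w)/n$, where $p$ is an invariant stochastic matrix that satisfies \eqref{eq.marked} with $\rho=1$.

The path has at most two other edges, and they are not slow. Hence
\[
\|Q(X,\cdot)-Q(Z,\cdot)\|_{\TV}+\|Q(Y,\cdot)-Q(W,\cdot)\|_{\TV}\;\leq\;\frac14 .
\]
Given the path, let $(X',Z')$ be an optimal coupling of $Q(X,\cdot)$ and $Q(Z,\cdot)$. Independently, let $(Y',W')$ be an optimal coupling of $Q(Y,\cdot)$ and $Q(W,\cdot)$. Then $(X',Y')=(Z',W')$ with probability at least $3/4$.

Let $B_x=\{y:R(x,y)\leq16/n\}$. At most $n^2/16$ pairs $(x,y)$ have $y\notin B_x$. The pair $(X,Y)$ takes each value with probability at most $4/n^2$, and so does $(X',Y')$ because $Q$ is doubly stochastic. Thus $\Pr(Y'\in B_{X'})\geq3/4$, and hence $\Pr(W'\in B_{Z'})\geq1/2$. The pair $(Z',W')$ has distribution $QpQ/n$, so by invariance,
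\begin{equation}\label{eq.half}
(QpQ)(x,B_x)\;\geq\;\frac12\qquad\text{for every }x\in V .
\end{equation}

\medskip
\textit{\underline{Step 3}.}
Construct $(\xi_t)$ with marked $p$-steps at rate $1$, and let $J_t$ be the number of marked steps in $[0,t]$. Summing over the times of the marked steps gives
\[
\E_x\big(J_t\,\mathbf{1}_{\{\xi_t=y\}}\big)\;=\;\int_0^t(H_s\,p\,H_{t-s})(x,y)\,ds .
\]
On the other hand, we have the entrywise inequality
\[
QpQ\;=\;\int_1^2\!\!\int_1^2H_s\,p\,H_{s'}\,ds\,ds'\;\leq\;\int_2^4\!\!\int_0^tH_s\,p\,H_{t-s}\,ds\,dt .
\]
Let $\tau$ be uniform on $[2,4]$ and independent of the marked walk. Then $\xi_\tau$ has distribution $R(x,\cdot)$ when $\xi_0=x$, and $\E(J_\tau^2)\leq4+4^2=20$. By \eqref{eq.half} and the Cauchy--Schwarz inequality,
\[
\frac12\;\leq\;2\,\E_x\big(J_\tau\,\mathbf{1}_{\{\xi_\tau\in B_x\}}\big)\;\leq\;2\sqrt{20\,R(x,B_x)} .
\]
So $R(x,B_x)\geq1/320$. Let $\nu_x$ be $R(x,\cdot)$ conditioned on $B_x$. Then $\nu_x(y)\leq5120/n$ for all $y$, and \eqref{eq.goal} follows.

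\medskip
\textit{\underline{Step 4}.}
We have $\diam(G)\leq6$, so by \eqref{eq.gap} the nonzero eigenvalues of $-\mathcal{L}$ are at least $1/72$. For $\nu_x$ as in \eqref{eq.goal}, the Cauchy--Schwarz inequality gives
\[
\|\nu_xH_s-\pi\|_{\TV}\;\leq\;\frac12\,e^{-s/72}\Big(n\sum_y\nu_x(y)^2\Big)^{1/2}\;\leq\;\frac12\,e^{-s/72}\sqrt{c_1}.
\]
Fix an absolute constant $s$ for which the right side is at most $1/8$. Let $\tau$ be an independent uniform time in $[2,4]$. If $|S|\geq n/4$, then
\[
\Pr\nolimits_x(\xi_{\tau+s}\in S)\;=\;(RH_s)(x,S)\;\geq\;\frac1{320}\cdot\frac18\qquad\text{for every }x\in V.
\]
Lemma \ref{lem.stop} now gives $\tmix(G)\leq2560\,c_0\,(s+3)\,\Delta$, as required. \hfill$\Box$

\section{Example: cliques joined by two perfect matchings}\label{sec:example}

In this section we prove Theorem \ref{thm.example}. Symmetric graphs of diameter $2$ that need about $\log\log n$ steps to mix are known; suitable Kneser graphs are examples \cite{PoSa}. We take a graph of this kind and replace each vertex by a large clique, which slows the walk by a factor of order $\Delta$.

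Let $k$ be a large even integer, and let $q$ be the power of $2$ with $k^2\leq q<2k^2$. Let $\mathcal{M}$ be the group of $k\times k$ matrices over $\mathbb{F}_q$ that have exactly one nonzero entry in each row and column. Let $e_1,e_2\in\mathbb{F}_q^k$ be the indicator vectors of the first and last $k/2$ coordinates. The graph $G_k$ has vertex set $\mathbb{F}_q^k\times\mathcal{M}$ and two kinds of edges:
\begin{itemize}
\item \textit{clique edges}, joining $(v,h)$ to $(v,h')$ for all $h'\neq h$;
\item \textit{matching edges}, joining $(v,h)$ to $(v+he_1,h)$ and to $(v+he_2,h)$.
\end{itemize}
The second relation is symmetric because $q$ is even. The maps $(v,h)\mapsto(w+gv,gh)$, for $w\in\mathbb{F}_q^k$ and $g\in\mathcal{M}$, are automorphisms, so $G_k$ is vertex-transitive. It has degree $\Delta=|\mathcal{M}|+1$ and $n=q^k(q-1)^kk!$ vertices. In particular, $\log\log n\leq2\log k$ for large $k$.

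\begin{lemma}\label{lem.exdiam}
We have $\diam(G_k)\leq5$ and $\med(G_k)\leq4$.
\end{lemma}

\begin{proof}
The vectors $he_1$ with $h\in\mathcal{M}$ are exactly those with $k/2$ nonzero coordinates. We claim that every vector $v$ is a sum of two of them. If the support of $v$ has size at least $k/2$, write it as the union of two sets of size $k/2$. Otherwise, take both sets equal to one set of size $k/2$ that contains the support. Every element of $\mathbb{F}_q$ is a sum of two nonzero elements, so $v$ is a sum of two vectors whose supports are these sets. Writing $v=h_1e_1+h_2e_1$, we can go from $(0,\Id)$ to $(v,h)$ by way of
\[
(0,h_1),\quad(h_1e_1,h_1),\quad(h_1e_1,h_2),\quad(v,h_2).
\]
Thus the diameter is at most $5$.

If $v$ has no zero coordinate, then $v=h_1(e_1+e_2)$ for a diagonal $h_1\in\mathcal{M}$. In that case we can go by way of $(0,h_1)$, $(h_1e_1,h_1)$ and $(v,h_1)$. The proportion of such $v$ is at least $1-k/q\geq1-1/k$, so $\med(G_k)\leq4$.
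\end{proof}

\begin{lemma}\label{lem.exmix}
For all sufficiently large even $k$, we have $\tmix(G_k)\geq\frac1{30}\Delta\log\log n$.
\end{lemma}

\begin{proof}
A step of the lazy walk can be generated as follows. With probability $1/\Delta$, it crosses one of the two matching edges. With probability $|\mathcal{M}|/(2\Delta)$, it \textit{refreshes} $h$, replacing it by a uniform element of $\mathcal{M}$. Otherwise it does nothing.

Start at $(0,\Id)$, and let $j=\lfloor\frac12\log_2k\rfloor$ and $t=\lfloor\Delta j/10\rfloor$. By Markov's inequality, with probability at least $9/10$ there are at most $j$ matching steps by time $t$.

Except with probability at most $2j/(|\mathcal{M}|+2)=o(1)$, each of the first $j$ matching steps is separated by a refresh from the previous matching step, or from the start. Conditionally on this event, the supports of the $j$ vectors added to $v$ are independent uniform sets of size $k/2$. Let $Z$ be the number of coordinates that lie in none of these sets. Then $\E(Z)=k2^{-j}\geq\sqrt k$. Two given coordinates are both missed with probability at most $4^{-j}$, so the variance of $Z$ is at most $\E(Z)$. Chebyshev's inequality gives $\Pr(Z=0)\leq1/\sqrt k$.

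Therefore, at time $t$ the vector $v$ has a zero coordinate with probability at least $9/10-o(1)$. Under $\pi$ this event has probability at most $1/k$. Hence $\tmix(G_k)\geq t+1\geq\Delta j/10$ for large $k$. Finally,
\[
j\;\geq\;\frac{\log\log n}{4\log2}-1\;\geq\;\frac{\log\log n}{3}
\]
for large $k$, and the lemma follows.
\end{proof}

Lemmas \ref{lem.exdiam} and \ref{lem.exmix} prove Theorem \ref{thm.example}.

\begin{remark}
Contracting the cliques of $G_k$ gives the graph on $\mathbb{F}_q^k$ in which two vectors are adjacent when they differ in exactly $k/2$ coordinates. It is vertex-transitive and edge-transitive, and any two of its vertices have a common neighbour. The estimate on $Z$ above shows that its mixing time exceeds $\lfloor\frac12\log_2k\rfloor$ for large $k$. So Theorem \ref{thm.main} is also sharp when $\Delta_*=\Delta$, already for diameter $2$.
\end{remark}

\end{document}
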